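\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\convdist}{\xrightarrow{d}}
\newcommand{\convprob}{\xrightarrow{\mathbb{P}}}
\newcommand{\dist}{\overset{d}{=}}

\title{\textsc{Kingman's coalescent on a pseudorandom graph}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Addario-Berry, Atamanchuk and Kaye showed that the number of trees in the Kingman forest of $G_{n,p}$ converges to a random variable $C_p$ when $p$ is fixed, and is asymptotic to $2/p$ when $p\to0$ and $np\to\infty$. We show that these laws do not need a random graph. For nearly $d$-regular graphs on $n$ vertices whose non-trivial eigenvalues are $o(d)$, the number of trees converges to $C_p$ when $d/n\to p\in(0,1)$, and is asymptotic to $2n/d$ whenever $d\to\infty$ and $d=o(n)$. Both results follow from a sampling theorem, which needs only that the least eigenvalue is at least $-\theta d$ for some $\theta<1/2$. The constant $1/2$ is best possible. For every $\theta\in[1/2,1]$, we prove that the largest possible expected number of trees is $nd^{-1/(2\theta)+o(1)}$.
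\end{abstract}

\section{Introduction}

\subsection{Definitions and results}

Let $G$ be a finite graph. In the \emph{Kingman coalescent on $G$}, defined in \cite{AAK}, every vertex starts as the root of its own tree. While some edge of $G$ joins two roots, one such edge is picked and oriented uniformly at random, and its tail becomes a child of its head. The result is the \emph{Kingman forest} $F(G)$. We write $\cR(G)$ for its set of roots and $C(G)=|\cR(G)|$ for its number of trees.

The main theorem of \cite{AAK} concerns $C_{n,p}=C(G_{n,p})$. It says that for fixed $p\in(0,1)$, the law and the expectation of $C_{n,p}$ converge to those of a random variable $C_p$, and that $C_p\sim 2/p$ as $p\to0$. It is also shown there that $C_{n,p}\sim2/p$ when $p\to0$ and $np\to\infty$. These statements average over the graph, and their proofs rely on the independence of its edges. Here we prove their analogues for deterministic graphs, under an optimal condition on the least eigenvalue.

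Let $A$ be the adjacency matrix of $G$, and $\lambda_{\min}(G)$ its least eigenvalue. Consider graphs $G_n$ on $n$ vertices, where $n$ runs through an infinite set of integers. We call $(G_n)$ \emph{balanced}, with degree $d=d(n)$, if $d\to\infty$ and
\[
\max_v|\deg_{G_n}(v)-d|\le d^{1/2+o(1)}.
\]
For such a sequence, set $\theta^*=\limsup_n|\lambda_{\min}(G_n)|/d\in[0,1]$. Regular graphs of growing degree are balanced, however slowly the degree grows.

\begin{theorem}\label{thm:main}
Let $(G_n)$ be balanced, with $\theta^*<1/2$.
\begin{enumerate}
\item If $d/n\to p\in(0,1)$ and $G_n$ converges to a graphon $W$, then $C(G_n)\convdist C_W$ and $\ex[C(G_n)]\to\ex[C_W]<\infty$, where the law of $C_W$ depends only on $W$. If $(G_n)$ is quasirandom, that is, if $W\equiv p$, then $C_W\dist C_p$.
\item If $\tr(A^4)=o(nd^3)$, then $\frac{d}{2n}C(G_n)\convprob1$ and $\frac{d}{2n}\ex[C(G_n)]\to1$.
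\end{enumerate}
\end{theorem}

Suppose that a balanced sequence has all eigenvalues but the largest equal to $o(d)$. If $d/n\to p\in(0,1)$, it is quasirandom \cite{CGW} and (i) applies. If $d=o(n)$, then $\tr(A^4)=O(d^4)+o(d^2)\tr(A^2)=o(nd^3)$ and (ii) applies. For example, the number of trees on the Paley graphs converges to $C_{1/2}$. Also, the convergence $C_{n,p}\convdist C_p$ holds conditionally on the graphs, for almost every realization of $(G_{n,p})_{n\ge1}$. Part (ii) needs no expansion: it covers the Cartesian powers of $K_r$ for each fixed $r\ge4$. The limit $C_p$ is explicit (Lemma \ref{lem:clocks}):
\begin{equation}\label{eq:law}
\prob(C_p=k)=\sum_{j\ge k}(-1)^{j-k}\frac{(2j-1)(j+k-2)!}{k!\,(k-1)!\,(j-k)!}(1-p)^{\binom j2}.
\end{equation}

We deduce Theorem \ref{thm:main} from a non-asymptotic result, which says that discarding most of the vertices at random hardly changes the set of roots. For $d\ge1$, call $G$ a \emph{$(d,\theta,\kappa)$-graph} if $\lambda_{\min}(G)\ge-\theta d$ and $|\deg_G(v)-d|\le d^{1/2+\kappa}$ for all $v$.

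\begin{theorem}\label{thm:sampling}
For every $\theta\in[0,1/2)$ there are $\kappa,c,K>0$ such that the following holds for every $(d,\theta,\kappa)$-graph $G$ on $n$ vertices. We have $\ex[C(G)]\le Kn/d$. Moreover, if $1\le h\le d$ and $S$ contains each vertex independently with probability $h/d$, then there is a coupling in which
\[
\ex\big|\cR(G)\,\triangle\,\cR(G[S])\big|\le Kh^{-c}\,\frac nd .
\]
\end{theorem}

Our last theorem shows that both results fail at $1/2$, and gives the optimal exponent in the rest of the range.

\begin{theorem}\label{thm:sharp}
The following results hold.
\begin{enumerate}
\item There is $c>0$ such that the graphs $K_{m,m,m}$, for which $\theta^*=1/2$, satisfy $\ex[C(K_{m,m,m})]\ge c\log m$. There is also a balanced sequence with $\theta^*=1/2$ and $\tr(A^4)=o(nd^3)$ for which $\frac dn\ex[C(G_n)]\to\infty$.
\item Let $\theta\in[1/2,1]$. Every balanced sequence with $\theta^*\le\theta$ satisfies
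\[
\ex[C(G_n)]\le nd^{-1/(2\theta)+o(1)},
\]
and equality holds for some balanced sequence with $\theta^*=\theta$.
\end{enumerate}
\end{theorem}

Some quantitative condition on the degrees is also needed. In Section \ref{sec:examples} we give quasirandom graphs with all degrees $(p+o(1))n$ and $\ex[C(G_n)]=n^{1-o(1)}$. The same construction shows that adding edges can raise $\ex[C(G)]$ from $O(1)$ to order $n$. This answers the first half of Question (ii) in \cite[Section 7]{AAK} in the negative.

\subsection{Outline of the sections}

Section \ref{sec:background} discusses earlier work. Section \ref{sec:flow} represents the set of roots by a deterministic flow with random initial data. In Section \ref{sec:trees} we state a stability lemma for this flow and deduce Theorems \ref{thm:main} and \ref{thm:sampling}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:examples}, and the stability lemma in Section \ref{sec:bounds}. Section \ref{sec:questions} lists some open questions.

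\subsection{Notation}

We write $V=V(G)$, $n=|V|$ and $P=A/d$. We set $x\wedge y=\min\{x,y\}$ and $x_+=\max\{x,0\}$, and apply these to vectors coordinate by coordinate. The norm $\|\cdot\|_1$ is the usual one on $\R^V$. Throughout, $\xi=(\xi_v)_{v\in V}$ is a vector of independent exponential random variables of mean one. The letters $K$ and $c$ denote positive constants that may change from line to line. They may depend on fixed parameters such as $\theta$, but never on $G$, $n$, $d$, or the time $s$ introduced below.

\section{Background and motivations}\label{sec:background}

The set of roots evolves by picking a uniform edge and deleting a uniform endpoint. This is Pitt's randomized vertex cover algorithm \cite{Pitt}. It is also the annihilation process that Penrose and Sudbury \cite{PS} solved on regular trees, and the winner-takes-all process for which Krapivsky \cite{Krap} obtained exact results on special graphs. Aldous, Lanoue and Salez \cite{ALS} studied the compulsive gambler process, in which the surviving root is instead chosen in proportion to the size of its tree. They computed the density of survivors on sparse Erd\H{o}s--R\'enyi graphs, and noted that it can be read from the short-time behaviour of the classical Kingman coalescent. Lemma \ref{lem:clocks} is that observation for general $p$, and we claim no novelty for its idea.

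These exact computations use trees or symmetry. On a general graph, the roots might drift into an unusually sparse part of the graph, and a set of size $n/d$ is too small to be controlled by the expander mixing lemma. A heuristic shows when this drift matters. Once a proportion $e^{-s}$ of the vertices remains, a perturbation along an eigenvector with eigenvalue $-\theta d$ has grown by a factor $e^{\theta s}$. Meanwhile the sampling noise has grown by $e^{s/2}$. So the early history should be forgotten when $\theta<1/2$. The same competition is familiar from P\'olya urns \cite{Janson}.

The proofs borrow several standard ideas. The exponential thresholds of Section \ref{sec:flow} are as in Sellke's construction of epidemics \cite{Sellke}. The passage from $L^2$ to $L^q$, for $q$ slightly above $2$, goes back to Meyers \cite{Meyers}. We also need a random weighted subgraph to inherit the least eigenvalue of $G$. Results of this type are known (see, for example, \cite[Section 6]{FHMV}), but we need the sharp constant at bounded average degree. For this we delete a few vertices, as in \cite{FO}, reduce to vectors with comparable entries, in the spirit of \cite{BL}, and use Maurey's empirical method \cite{Pisier}.

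\section{The attrition flow}\label{sec:flow}

\subsection{Definition and distributional identities}

We use two constructions of the coalescent. In the first, the edges get independent uniform labels in $[0,1]$ and independent uniform orientations. An edge with label $t$ is added to the forest at time $t$ if both its ends are still roots. The forest at time $1$ is distributed as $F(G)$.

Suppose the graph is itself random, with edges $uv$ present independently with probabilities $p_{uv}$. Given the forest up to time $t$, all we know about a pair of current roots is that it is not an edge with label at most $t$. So the set of roots is a Markov process, in which a root $v$ is removed at rate
\begin{equation}\label{eq:rate}
\frac12\sum_{u\text{ a root},\ u\ne v}\frac{p_{uv}}{1-tp_{uv}}.
\end{equation}
Let $G_p$ be obtained by keeping each edge of $G$ independently with probability $p$. Let $N_n(t)$ be the pure death process started from $n\le\infty$ that leaves state $k$ at rate $\binom k2$.

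\begin{lemma}\label{lem:clocks}
For every $G$ and $p\in(0,1)$, $C(G_p)$ stochastically dominates $C(G)$. Moreover, $C_{n,p}\dist N_n(-\log(1-p))$ and $C_p\dist N_\infty(-\log(1-p))$.
\end{lemma}

\begin{proof}
The edges with labels at most $p$ form a copy of $G_p$, in uniformly random order. So $C(G_p)$ is distributed as the number of roots of the process on $G$ at time $p$. For $G=K_n$, this number leaves $k$ at rate $\binom k2/(1-t)$, by \eqref{eq:rate}. Now change time and let $n\to\infty$.
\end{proof}

Formula \eqref{eq:law} is then the classical formula for the law of $N_\infty(t)$ \cite{Tavare}.

The second construction puts the randomness on the vertices. For $Y\in[0,\infty)^V$, define the \emph{attrition flow} $R(t)=R_t(Y)$ by $R(0)=Y$ and
\[
R_v'(t)=-\sum_uP_{vu}\1\{R_u(t)>0,\ R_v(t)>0\},
\]
where the derivative is taken from the right. The solution is unique and piecewise linear. It becomes constant once its support is an independent set, and we call its final value $R_\infty(Y)$.

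\begin{lemma}\label{lem:sellke}
For $S\subseteq V$, the support of $R_\infty(\xi\1_S)$ is distributed as $\cR(G[S])$. Given the support, the positive coordinates are independent exponentials of mean one. In particular, $\ex[C(G)]=\ex\|R_\infty(\xi)\|_1$.
\end{lemma}

\begin{proof}
Each positive coordinate falls at a speed proportional to its degree in the graph induced by the support. So the first one to vanish is chosen with probability proportional to this degree, as in the coalescent. By lack of memory, given which coordinate vanishes and when, the others are again independent exponentials of mean one. Now iterate.
\end{proof}

\subsection{Contraction and explicit solutions}

The flow has two useful properties on every graph.

\begin{lemma}\label{lem:contraction}
For all $Y,Y'\in[0,\infty)^V$, the distance $\|R_t(Y)-R_t(Y')\|_1$ is non-increasing in $t$.
\end{lemma}

\begin{proof}
Let $\sigma_v=\sgn(R_t(Y)_v-R_t(Y')_v)$. Let $I_{uv}$ indicate that $u$ and $v$ both lie in the support of $R_t(Y)$, and define $I'_{uv}$ likewise for $Y'$. For almost every $t$, the derivative of the distance is
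\[
-\frac1d\sum_{uv\in E(G)}(I_{uv}-I'_{uv})(\sigma_u+\sigma_v).
\]
If $I_{uv}=1$ and $I'_{uv}=0$, then one of $\sigma_u,\sigma_v$ equals $1$, so $\sigma_u+\sigma_v\ge0$. The opposite case is symmetric.
\end{proof}

For $s\ge0$ and $\tau\in[0,\infty)^V$, define
\[
\Phi_s(\tau)_v=\sum_uP_{vu}\big(e^{\tau_u\wedge\tau_v\wedge s}-1\big)+(\tau_v-s)_+ .
\]

\begin{lemma}\label{lem:explicit}
We have $R_{e^s-1}(\Phi_s(\tau))=(\tau-s)_+$. Consequently, for every $Y\in[0,\infty)^V$,
\begin{equation}\label{eq:compare}
\|R_{e^s-1}(Y)-(\tau-s)_+\|_1\le\|\Phi_s(\tau)-Y\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Put $t_v=e^{\tau_v\wedge s}-1$ and $R_v(t)=(\tau_v-s)_++\sum_uP_{vu}(t_u\wedge t_v-t)_+$. Fix an edge $uv$ and a time $t<e^s-1$. If $t<t_u\wedge t_v$, then $R_u(t)$ and $R_v(t)$ are positive. If $t\ge t_v$, then $\tau_v<s$ and $R_v(t)=0$, and similarly for $u$. So $R$ follows the flow on $[0,e^s-1]$, which gives the first claim. The second follows from Lemma \ref{lem:contraction}.
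\end{proof}

It is therefore enough to solve $\Phi_s(\tau)=\xi$ approximately. The first guess is $\tau=\xi$. To measure its error, fix $0\le s\le\log d$ and set
\[
\ell_v=\xi_v\wedge s,\qquad \omega_v=e^{\ell_v},\qquad D_v=d/\omega_v,\qquad D=de^{-s}.
\]
We call $\ell_v$ the \emph{level} of $v$. Let $\nu$ be Lebesgue measure on $[0,s]$ plus a unit atom at $s$. Then $\ell_v$ has law $e^{-x}\nu(dx)$, so for $r>0$,
\begin{equation}\label{eq:levels}
\sum_v\ex[D_v^{-1-r}]=\frac nd\int(de^{-x})^{-r}\nu(dx)\le\Big(1+\frac1r\Big)\frac ndD^{-r}.
\end{equation}

\begin{lemma}\label{lem:residual}
Let $G$ be a $(d,\theta,\kappa)$-graph with $0\le\kappa\le1/4$, and let $1\le q\le4$. Then
\[
\ex\big[\,|\Phi_s(\xi)_v-\xi_v|^q\bigm|\xi_v\big]\le KD_v^{-q(1/2-\kappa)} .
\]
\end{lemma}

\begin{proof}
We have $\Phi_s(\xi)_v-\xi_v=\sum_uP_{vu}(e^{\xi_u\wedge\ell_v}-1)-\ell_v$. Condition on $\xi_v$. Since $\ex[e^{\xi_u\wedge x}]=1+x$, the mean has absolute value at most $\ell_vd^{\kappa-1/2}\le2D_v^{\kappa-1/2}$. The summands are independent and lie in $[0,1/D_v]$. Their variances add up to at most $4/D_v$, since $\ex[e^{2(\xi_u\wedge x)}]\le2e^x$. So the fourth central moment is at most $KD_v^{-2}$.
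\end{proof}

\section{The number of trees in $F(G)$}\label{sec:trees}

The guess $\tau=\xi$ has $\ell^1$ error of order about $n/\sqrt d$, whereas we need an error much smaller than $n/d$. The next lemma provides a better solution. Its proof is in Section \ref{sec:bounds}.

Given $0\le\theta<b\le1$ and $2\le q\le3$, set
\[
a=b-1/q,\qquad\beta=\max\{\theta/b,\,2/3\},\qquad\gamma=(1-\beta)/2 .
\]
Call $(\theta,b,q)$ \emph{admissible} if $a>0$ and $2^{q-2}(1-(\gamma/22)^2)<1$. Define a random norm on $\R^V$ by
\[
\|x\|_*=\Big(\sum_v\big|e^{a(s-\ell_v)}x_v\big|^q\Big)^{1/q}.
\]

\begin{lemma}\label{lem:stability}
For every admissible $(\theta,b,q)$ there are $K,D_*\ge1$ with the following property. Let $G$ be a $(d,\theta,1/4)$-graph, and let $s\ge0$ satisfy $D=de^{-s}\ge D_*$. Then there are a random variable $Z\ge0$ with $\ex[Z]\le Kn/(dD)$, and a random map $Y\mapsto\tau(Y)$ from $[0,\infty)^V$ to itself, such that almost surely, for all $Y$ and $Y'$:
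\begin{enumerate}
\item $|\tau(Y)_v-\xi_v|\le1$ for all $v$;
\item $\|\tau(Y)-\tau(Y')\|_*\le K\|Y-Y'\|_*$; and
\item $\|\Phi_s(\tau(Y))-Y\|_1\le Z+K\|\Phi_s(\xi)-Y\|_*^q$.
\end{enumerate}
\end{lemma}

Apply \eqref{eq:compare} with $Y=\xi$ and $\tau=\tau(\xi)$. Since $\ex[(\xi_v+1-s)_+]\le e^{1-s}$, Lemma \ref{lem:sellke} gives
\begin{equation}\label{eq:upper}
\ex[C(G)]\le Kne^{-s}+K\,\ex\|\Phi_s(\xi)-\xi\|_*^q .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sampling}]
Take $q>2$ and $b\in(1/q,1/2)$. As $q\downarrow2$ we have $b\to1/2>\theta$, so $\gamma$ stays bounded away from zero. We may therefore fix $q$ and $b$ so that $(\theta,b,q)$ is admissible. Let $\kappa=(1/2-b)/2$, so that $q(1/2-\kappa-a)=1+q\kappa$ and $q\kappa\le1$.

For $0\le s'\le s$ we have $e^{a(s-\ell_v)}\le(de^{-(\xi_v\wedge s')})^a$. So Lemma \ref{lem:residual} and \eqref{eq:levels}, used with $s'$ in place of $s$, give
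\begin{equation}\label{eq:resnorm}
\ex\|\Phi_{s'}(\xi)-\xi\|_*^q\le K\frac nd(de^{-s'})^{-q\kappa}.
\end{equation}
If $d\ge D_*$, choose $s$ so that $D=D_*$. Then \eqref{eq:upper} and \eqref{eq:resnorm} give $\ex[C(G)]\le Kn/d$. For $d<D_*$ this bound is trivial.

For bounded $h$, the second claim follows from the first and from $\ex|S|=hn/d$. So let $h$ be large. Choose $s'\le s$ with $de^{-s'}=h$ and $D=h^{\kappa/2}\ge D_*$. Take $S=\{v:\xi_v>s'\}$ and $Y'=\Phi_{s'}(\xi)$. By Lemma \ref{lem:explicit}, $R_\infty(Y')=R_\infty((\xi-s')_+)$. Given $S$, the positive coordinates of $(\xi-s')_+$ are independent exponentials. So, by Lemma \ref{lem:sellke}, the supports of $R_\infty(\xi)$ and $R_\infty(Y')$ are a coupling of $\cR(G)$ and $\cR(G[S])$.

Write $\tau=\tau(\xi)$ and $\tau'=\tau(Y')$. Lemma \ref{lem:contraction} and \eqref{eq:compare} give
\[
\|R_\infty(\xi)-R_\infty(Y')\|_1\le\|\Phi_s(\tau)-\xi\|_1+\|\Phi_s(\tau')-Y'\|_1+\|(\tau-s)_+-(\tau'-s)_+\|_1 .
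\]
By Lemma \ref{lem:stability} (iii) and \eqref{eq:resnorm}, the first two terms have expectation at most $K(n/d)D^{-q\kappa}$. Only vertices with $\xi_v>s-1$ contribute to the third, and their expected number is at most $enD/d$. By H\"older's inequality, Lemma \ref{lem:stability} (ii) and \eqref{eq:resnorm}, the third term has expectation at most
\[
K\Big(\frac{nD}d\Big)^{1-1/q}\Big(\frac ndh^{-q\kappa}\Big)^{1/q}\le K\frac ndDh^{-\kappa}=K\frac n{dD}.
\]
Hence $\ex\|R_\infty(\xi)-R_\infty(Y')\|_1\le K\epsilon^2n/d$, where $\epsilon=D^{-q\kappa/2}$. In particular, $\ex[C(G[S])]\le Kn/d$.

If a vertex lies in exactly one of the two supports, then either it contributes at least $\epsilon$ to this distance, or one of its two coordinates lies in $(0,\epsilon)$. By Lemma \ref{lem:sellke}, the expected number of vertices of the second kind is at most $\epsilon\,\ex[C(G)+C(G[S])]$. So the symmetric difference has expected size at most $K\epsilon n/d$, as required.
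\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\theta\in(\theta^*,1/2)$. Theorem \ref{thm:sampling} applies to $G_n$ for all large $n$. We fix $h$, let $n\to\infty$, and then let $h\to\infty$.

(i) By the definition of graphon convergence \cite{Lovasz}, $G_n[S]$ converges in distribution to the $W$-random graph $H_h$ on a Poisson$(h/p)$ number of vertices. The variables $C(G_n[S])\le|S|$ are uniformly integrable, so their laws converge to that of $C(H_h)$ in the $1$-Wasserstein metric. By Theorem \ref{thm:sampling}, for large $n$ the law of $C(G_n)$ is within $Kh^{-c}$ of that of $C(H_h)$. So the laws of $C(G_n)$ form a Cauchy sequence in this complete metric. Their limit is also the limit of the laws of $C(H_h)$ as $h\to\infty$, and so depends only on $W$. When $W\equiv p$, it is the law of $C_p$, because $C_{k,p}\convdist C_p$.

(ii) Since $\tr(A^4)\ge(1-o(1))d^4$, the hypothesis forces $d=o(n)$. It also gives $\tr(A^{k+1})=o(nd^k)$ for every $k\ge2$. For $k=2$ this follows from $\tr(A^3)^2\le\tr(A^2)\tr(A^4)$, and for larger $k$ from $\|A\|=O(d)$.

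Let $o_1,o_2$ be independent uniform vertices. Start independent branching random walks from them, in which a particle places a child at each neighbouring vertex independently with probability $h/d$. The two family trees converge to independent Poisson$(h)$ Galton--Watson trees. A \emph{clash} is a pair of particles, not parent and child, at equal or adjacent vertices. Consider a fixed number of generations. The expected number of clashes between the two families is $O(d/n)$. The expected number within a family, at tree distance $k\ge2$, is
\[
O\big(n^{-1}d^{-k}(\tr(A^k)+\tr(A^{k+1}))\big)=o(1).
\]
Generate the walks in breadth-first order. The first time a vertex $u\notin\{o_1,o_2\}$ is examined, place a child there if $u\in S$. Use fresh coins for all other examinations. A successful fresh coin creates a clash. So for each $r$, with probability $1-o(1)$, the balls of radius $r$ about $o_1$ and $o_2$ in $G_n[S\cup\{o_1,o_2\}]$ are the first $r$ generations of the two trees. The same holds with a single starting vertex.

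Now use the construction by edge labels. Whether $o_i$ ends as a root is decided by its ball of radius $r$, unless some path of length $r$ from $o_i$ has decreasing labels. In the limiting tree this has probability at most $h^r/r!$. Let $\phi(t)$ be the probability that the ancestor of that tree is a root at time $t$. It fails to be one exactly when some edge with label $t'\le t$ points from it to a child that is a root at time $t'$ in its own subtree. Hence
\[
\phi(t)=\exp\Big(-\frac h2\int_0^t\phi(t')\,dt'\Big),\qquad\text{so}\qquad\phi(1)=\frac2{2+h}.
\]
It follows that the first two factorial moments of $C(G_n[S])$ are asymptotic to $\phi(1)hn/d$ and its square. Thus $\frac dnC(G_n[S])\to2h/(2+h)$ in $L^2$. By Theorem \ref{thm:sampling}, $\frac dnC(G_n)\to2$ in $L^1$.
\end{proof}

\section{Graphs at and beyond the threshold}\label{sec:examples}

Several of our examples are first built as random graphs with independent edges. With probability at least $1-1/n$, such a graph has all degrees within $K\sqrt{n\log n}$ of their means, and satisfies $\|A-\ex[A]\|\le K\sqrt{n\log n}$. These are the scalar and matrix Hoeffding inequalities \cite{Tropp}. As $C(G)\le n$, some realization with both properties has expected number of trees at least the overall expectation minus one. We call it a \emph{good realization}.

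\begin{proof}[Proof of Theorem \ref{thm:sharp} (i)]
We may assume that $m$ is large. Let $x\ge y\ge z$ be the numbers of roots in the three classes of $K_{m,m,m}$, and put $\mathsf e=xy+yz+zx$. The next root to be removed lies in the first class with probability $x(y+z)/(2\mathsf e)$, and similarly for the others. Let
\[
f=\frac{(x+1-y)(x+1-z)}{x+1}=x+1-y-z+\frac{yz}{x+1}.
\]
At the end of the process, $f=C(K_{m,m,m})+1$. If the classes are not reordered after a step, then $2\mathsf e$ times the expected change in $f$ is
\[
x(y+z)\Big(\frac{yz}{x(x+1)}-1\Big)+y(x+z)\Big(1-\frac z{x+1}\Big)+z(x+y)\Big(1-\frac y{x+1}\Big)=\frac{2yz}{x+1}.
\]
Reordering matters only when $x=y$ and $x$ decreases, and then it replaces the value $0$ by a positive one. So $f$ is a submartingale. Since $\mathsf e\le3xy$, its drift is at least $1/(6(x+y+z))$ whenever $z\ge x/2$.

Stop when $x+y+z\le\sqrt m$ or $z<x/2$. If the first condition holds at the stopping time with probability at least $1/2$, then summing the drifts gives $\ex[f]\ge c\log m$, which suffices.

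Otherwise, with probability at least $1/2$, we reach a state with $x=x_0\ge\sqrt m/3$ and $z<x_0/2$. Fix the order of the classes at this time, call their counts $X_1,X_2,X_3$, and put $\Delta=X_1-X_2$. Continue for $\lfloor x_0/4\rfloor$ steps or until $|\Delta|\ge x_0^{1/3}$, whichever comes first. During this period $X_1\ge3x_0/4$ and $X_3\le x_0/2$. At each step $\Delta$ changes by $\pm1$ with probability at least $1/2$. Its drift is $-X_3\Delta/(2\mathsf e)$, which has absolute value at most $|\Delta|/x_0$. So $\Delta^2$ has drift at least $1/4$, and the period has expected length $O(x_0^{2/3})$. With probability $1-o(1)$ it therefore ends with $|\Delta|\ge x_0^{1/3}$, and then $f\ge|\Delta|/3$. This gives $\ex[f]\ge cm^{1/6}$, which proves the first claim.

For the second claim, let $p=(\log m)^{-1/2}$ and $d=2pm$, and take a good realization of $(K_{m,m,m})_p$. The resulting sequence is balanced. Up to errors $O(\sqrt{m\log m})$, its eigenvalues are $d,-d/2,-d/2,0,\dots,0$. So $\theta^*=1/2$ and $\tr(A^4)=o(nd^3)$. By Lemma \ref{lem:clocks}, $\frac dn\ex[C(G_n)]\ge c\sqrt{\log m}$.
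\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (ii)]
We begin with the upper bound. Fix a small $\kappa>0$. If $\theta<1$, choose $\theta<\theta'<b<1$. Then $(\theta',b,2)$ is admissible, with $a=b-1/2$. Take $e^s=d^{1/(2b)}$, so that $D\to\infty$. By Lemma \ref{lem:residual},
\[
\ex\|\Phi_s(\xi)-\xi\|_*^2\le Kd^{2\kappa}\frac nd\int e^{2a(s-x)}\nu(dx)\le Kd^{2\kappa}\frac nde^{2as}=Kd^{2\kappa}ne^{-s}.
\]
Apply \eqref{eq:upper}, and let $b\downarrow\theta$ and $\kappa\downarrow0$. If $\theta=1$, use \eqref{eq:compare} with $\tau=Y=\xi$ and $s=\log d$. Lemma \ref{lem:residual} then gives $\ex[C(G_n)]\le n/d+Knd^{\kappa-1/2}$.

For the lower bound, the case $\theta=1/2$ follows from (i), so let $\theta\in(1/2,1]$. Put $\epsilon=m^{-1/2}\log^2m$, and take classes $V_1,V_2,V_3$ of sizes $\lceil(1+\epsilon)m\rceil$, $m$ and $\lceil2(1-\theta)m\rceil$. Join $V_1$ to $V_2$ with edge probability $\theta$, and $V_3$ to $V_1\cup V_2$ with edge probability $1/2$. The matrix
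\[
\Pi=\begin{pmatrix}0&\theta&1-\theta\\ \theta&0&1-\theta\\ 1/2&1/2&0\end{pmatrix}
\]
has eigenvalues $1,-\theta,\theta-1$. So good realizations form a balanced sequence with $d=m$ and $\theta^*=\theta$.

Let $X_i(t)$ count the roots in $V_i$ in the Markov process \eqref{eq:rate}. Let $\Lambda_i(t)$ be the integral up to time $t$ of the removal rate of a root in $V_i$. As in Lemma \ref{lem:sellke}, we can construct the process so that $X_i=|\{v\in V_i:\xi_v>\Lambda_i\}|$. With probability $1-o(1)$, for all $i$ and all $\lambda\ge0$,
\[
|\{v\in V_i:\xi_v>\lambda\}|=|V_i|e^{-\lambda}+O\Big(\big(1+\sqrt{me^{-\lambda}}\big)\log m\Big).
\]
This follows from Bernstein's inequality at the points where $|V_i|e^{-\lambda}$ is an integer, and monotonicity. We work on this event.

Put $x_1=(1+\epsilon)e^{-\Lambda_1}$, $x_2=e^{-\Lambda_2}$ and $x_3=e^{-\Lambda_3}$, and let $u=x_1/x_2-1$ and $w=\log(x_1/x_3)$. Change time by $d\sigma=\frac m2x_1\,dt$. Fix $b\in(1/2,\theta)$, and set $\sigma_*=(\log m)/(2b)$ and $\eta=m^{-1/2}e^{\sigma/2}\log m$. As long as $\sigma\le\sigma_*$ and
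\begin{equation}\label{eq:bootstrap}
u>\epsilon e^{b\sigma}/2,\qquad w>0,\qquad x_1>e^{-\sigma}/2,
\end{equation}
we have $t\le4e^\sigma/m\le\eta$, and $\eta=o(u\wedge1)$ uniformly. So \eqref{eq:rate} gives $d\Lambda_i/d\sigma=(\Pi x)_i/x_1+O(\eta)$. Hence
\begin{align*}
\frac{du}{d\sigma}&=\theta u+O(\eta(1+u))\ge bu,\\
\frac{dw}{d\sigma}&=(1-\theta)(1-e^{-w})+\Big(\theta-\frac12\Big)\frac u{1+u}+O(\eta)\ge0,
\end{align*}
and $\Lambda_1\le\sigma+o(1)$. So none of the conditions in \eqref{eq:bootstrap} can be the first to fail. At $\sigma_*$ we have $u\ge\log^2m$, and therefore
\[
X_1-X_2-X_3\ge(2\theta-1-o(1))mx_1\ge cm^{1-1/(2b)}.
\]
A merger involving $V_1$ changes $X_1-X_2-X_3$ by a uniform sign, and any other merger increases it. So its positive part is a submartingale, whose final value is at most the number of trees. The expected number of trees is thus at least $cm^{1-1/(2b)}$. Now let $b\uparrow\theta$.
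\end{proof}

\subsection*{Irregular degrees and monotonicity}

Let $G$ consist of an independent set of size $m$, joined completely to a clique of size $km$. Let $x$ and $y$ count the roots in the two parts. They decrease with probabilities proportional to $xy$ and $y(x+y-1)$. A direct computation shows that
\[
\frac{y-2}{x+1}-\sum_{i=1}^x\frac1i
\]
has zero drift when $x\ge1$, and it cannot increase when $x=0$. So the final value of $x$ satisfies $\ex[\log(x+1)]\ge\log m-k-3$. By Jensen's inequality, $\ex[C(G)]\ge e^{-k-3}m-1$.

For $k=3$, the graph $G$ contains $K_{m,m,m,m}$ as a spanning subgraph. The latter has $\lambda_{\min}=-d/3$, so its expected number of trees is $O(1)$ by Theorem \ref{thm:sampling}. This is the failure of monotonicity claimed in the introduction. For $k=\lfloor\log\log m\rfloor$ and fixed $p$, good realizations of $G_p$ are quasirandom, with all degrees $(p+o(1))n$. By Lemma \ref{lem:clocks}, their expected number of trees is $n^{1-o(1)}$.

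\section{Quantitative results on $\Phi_s$}\label{sec:bounds}

We now prove Lemma \ref{lem:stability}, and keep its hypotheses throughout. Note that $b>1/3$ and $0<a<1$. We use a constant $\delta\in(0,1/20]$, which will be chosen in terms of $\gamma$ alone. The constant $D_*$ is chosen last, as large as needed. In particular, all degrees divided by $d$ are as close to $1$ as we wish.

Since $\nu$ has a unit atom at $s$, direct integration gives
\begin{equation}\label{eq:row}
\int e^{-r|x-y|}\nu(dy)\le 2/r\qquad\text{for }x\in[0,s]\text{ and }r\in(0,1].
\end{equation}
Define
\[
\Sigma_v(r)=\sum_uP_{vu}\omega_ue^{-r|\ell_u-\ell_v|},\qquad N_v^\pm=\omega_v\sum_uP_{vu}\1\{\xi_u>\ell_v\pm3\delta\}.
\]
Call $v$ \emph{typical} if $\Sigma_v(1/4)\le10$ and $|N_v^\pm-1|\le5\delta$ for both signs.

\begin{lemma}\label{lem:typical}
The expected number of atypical vertices is at most $Kn/(dD)$, and so is $\sum_v\ex[(\Sigma_v(a)-4/a)_+]$.
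\end{lemma}

\begin{proof}
Condition on $\xi_v$. By \eqref{eq:row}, the means of $\Sigma_v(1/4)$ and $\Sigma_v(a)$ are at most $9$ and $3/a$. The means of $N_v^\pm$ are within $4\delta$ of $1$. Each of these variables is a sum of independent non-negative terms. The terms of $N_v^\pm$ are at most $1/D_v$. Since $\omega_u\le d$, the terms of $\Sigma_v(r)$ are at most $(\omega_u/d)^re^{r(\ell_v-\ell_u)}=D_v^{-r}$. By Bernstein's inequality, each sum deviates from its mean by more than $t\ge\delta$ with probability at most $2\exp(-ctD_v^c)$. So the conditional probability that $v$ is atypical, and the conditional mean of $(\Sigma_v(a)-4/a)_+$, are at most $KD_v^{-2}$. Now use \eqref{eq:levels}.
\end{proof}

The derivative of $\Phi_s$ will be controlled by the quadratic form
\[
Q(g)=\frac12\sum_{u,v}P_{uv}k(\ell_u,\ell_v)\,\omega_u\omega_v\,g_ug_v,\qquad\text{where }k(x,y)=e^{-b|x-y|}\1\{x\ne y\}.
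\]
We write $\|g\|_\omega^2=\sum_v\omega_vg_v^2$. Consider first the deterministic counterpart of $Q$. The kernel $e^{-b|x-y|}$ is positive semidefinite, and the kernel $\1\{x=y\}$ acts on $L^2(\nu)$ as the projection onto the atom. Together with \eqref{eq:row}, this places the spectrum of $k$ on $L^2(\nu)$ in $[-1,2/b]$. The spectrum of $P$ lies in $[-\theta,4/3]$. Hence
\begin{equation}\label{eq:tensor}
\tfrac12P\otimes k\ge-\beta\qquad\text{on }\ell^2(V)\otimes L^2(\nu).
\end{equation}
This is the only place where the least eigenvalue is used.

The next two lemmas transfer \eqref{eq:tensor} to $Q$. The first treats bounded vectors on a bounded range of levels. Fix constants $L\ge1$ and $\epsilon\in(0,1)$, and put
\[
H(g)=-Q(g)-\sum_v\omega_v\big(\beta g_v^2+\epsilon|g_v|\big).
\]
For an integer $0\le j\le s$, let $I_j=[j,j+L+1]\cap[0,s]$, and let $U_j$ be the set of typical vertices with level in $I_j$. Let $H_j$ be the maximum of $H$ over all $g\in[-1,1]^V$ supported on $U_j$.

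\begin{lemma}\label{lem:window}
If $D_*$ is large enough, then $\sum_je^{-j}\ex[H_j]\le Kn/(dD)$. Here $K$ and $D_*$ may depend on $L$ and $\epsilon$.
\end{lemma}

\begin{proof}
Fix $j$, and write $d_j=de^{-j}\ge D$ and $\cX=V\times I_j$. Let $\mu$ be the product of counting measure and $\nu$ on $\cX$. Identify each vertex $v$ whose level is in $I_j$ with the point $(v,\ell_v)$, and let $\hat\mu$ give this point mass $\omega_v\in[e^j,Ke^j]$. Then $\ex[\hat\mu]=\mu$. Define $\Gamma((u,x),(v,y))=P_{uv}k(x,y)\in[0,1/d]$. We have
\begin{equation}\label{eq:rows}
\int\Gamma(z,\cdot)\,d\mu\le10\quad(z\in\cX),\qquad\int\Gamma(v,\cdot)\,d\hat\mu\le10\quad(v\in U_j).
\end{equation}

\emph{The maximizer.} Let $g$ attain $H_j$. Put $m=\int|g|\,d\hat\mu$, which we may assume is positive, and define $f(z)=\int\Gamma(z,\cdot)g\,d\hat\mu$ on $\cX$. Since $P$ has zero diagonal, $g_v$ maximizes $t\mapsto-f(v)t-\beta t^2-\epsilon|t|$ on $[-1,1]$ for each $v\in U_j$. So $g=\chi(f)$ on $U_j$, where
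\[
\chi(y)=-\sgn(y)\Big(1\wedge\frac{(|y|-\epsilon)_+}{2\beta}\Big).
\]
Set $\psi(y)=5\wedge\big(-\frac12y\chi(y)-\beta\chi(y)^2\big)$. Both $\chi$ and $\psi$ are bounded and Lipschitz, and vanish on $[-\epsilon,\epsilon]$. By \eqref{eq:rows}, $|f|\le10$ on $U_j$, so the truncation at $5$ has no effect there. Thus
\begin{equation}\label{eq:H}
H_j+\epsilon m=\int_{U_j}\psi(f)\,d\hat\mu .
\end{equation}

\emph{A sparse approximation.} Let $\pi=d_j^{-1/2}$. For a set $T$ of vertices with levels in $I_j$, and signs $\sigma\in\{\pm1\}^T$, define the following functions on $\cX$:
\begin{gather*}
f_\sigma=\pi^{-1}\sum_{v\in T}\Gamma(\cdot,v)\omega_v\sigma_v,\qquad\tilde g=\chi(f_\sigma),\\
\tilde f(z)=\int\Gamma(z,\cdot)\tilde g\,d\mu,\qquad\Theta_\sigma=\psi(f_\sigma)-\tfrac12\tilde g\tilde f .
\end{gather*}
They depend on $\xi$ only through $(\xi_v)_{v\in T}$. By \eqref{eq:rows},
\begin{equation}\label{eq:theta}
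|\tilde f|\le10,\qquad|\Theta_\sigma|\le K(1\wedge|f_\sigma|),\qquad\int|f_\sigma|\,d\mu\le Ke^j|T|/\pi .
\end{equation}

Put each $v\in U_j$ in $T$ independently with probability $\pi|g_v|$, and let $\sigma_v=\sgn(g_v)$. Then $f_\sigma(z)$ has mean $f(z)$ and variance at most $K(\pi d_j)^{-1}\int\Gamma(z,\cdot)|g|\,d\hat\mu$. By \eqref{eq:rows} and Markov's inequality, we can fix an outcome with
\begin{equation}\label{eq:maurey}
|T|\le3\pi e^{-j}m,\qquad\int(f-f_\sigma)^2\,d(\mu+\hat\mu)\le Kd_j^{-1/2}m .
\end{equation}
By \eqref{eq:rows} again, $f$ and $f_\sigma$ have norm at most $Km$ in $L^1(\mu+\hat\mu)$. So the set $\Omega=\{|f|>\epsilon\}\cup\{|f_\sigma|>\epsilon\}$ has $(\mu+\hat\mu)$-measure at most $Km$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:omega}
\int_\Omega|f-f_\sigma|\,d(\mu+\hat\mu)\le Kd_j^{-1/4}m .
\end{equation}

Since $\Gamma$ is symmetric, $\int\tilde gf\,d\mu=\int_{U_j}\chi(f)\tilde f\,d\hat\mu$. We insert this identity in \eqref{eq:H} and then replace $f$ by $f_\sigma$. All the integrands vanish outside $\Omega$, so \eqref{eq:omega} gives
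\begin{align*}
H_j+\epsilon m&=\int_{U_j}\Big(\psi(f)-\frac12\chi(f)\tilde f\Big)d\hat\mu+\frac12\int\tilde gf\,d\mu\\
&\le\int_{U_j}\Theta_\sigma\,d\hat\mu+\frac12\int\tilde gf_\sigma\,d\mu+Kd_j^{-1/4}m .
\end{align*}
On the other hand, by the definition of $\psi$ and by \eqref{eq:tensor},
\[
\int\Theta_\sigma\,d\mu+\frac12\int\tilde gf_\sigma\,d\mu\le-\beta\int\tilde g^2\,d\mu-\frac12\int\tilde g\tilde f\,d\mu\le0 .
\]
Let $\alpha_j$ be the number of atypical vertices with level in $I_j$, and let $\Delta(T,\sigma)=\int\Theta_\sigma\,d(\hat\mu-\mu)$. We have shown that
\begin{equation}\label{eq:reduction}
H_j+\epsilon m\le\Delta(T,\sigma)+Ke^j\alpha_j+Kd_j^{-1/4}m .
\end{equation}

\emph{A bound for all $(T,\sigma)$ at once.} Now let $T\subseteq V$ and $\sigma$ be deterministic. Condition on $(\xi_v)_{v\in T}$, with all these levels in $I_j$. The vertices of $T$ contribute at most $K|T|$ to $e^{-j}\Delta(T,\sigma)$. The contributions of the other vertices are independent, centred and bounded by $K$. By \eqref{eq:theta}, their variances add up to at most $Ke^{-j}\int\Theta_\sigma^2\,d\mu\le K|T|/\pi$. Hence $\exp(\sqrt\pi e^{-j}\Delta(T,\sigma))$ has conditional expectation at most $e^{K|T|}$. Define
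\[
\Xi=\log\sum_{T,\sigma}d_j^{-3|T|}\exp\big(\sqrt\pi e^{-j}\Delta(T,\sigma)\big),
\]
where $T$ runs over all sets of vertices with levels in $I_j$. A given $T$ qualifies with probability at most $e^{-j|T|}$. So Jensen's inequality gives
\[
\ex[\Xi]\le n\log\big(1+2e^Ke^{-j}d_j^{-3}\big)\le K\frac ndd_j^{-2}.
\]
For the pair chosen in \eqref{eq:maurey},
\[
\Delta(T,\sigma)\le e^jd_j^{1/4}\big(\Xi+3|T|\log d_j\big)\le e^jd_j^{1/4}\Xi+9d_j^{-1/4}(\log d_j)\,m .
\]
Substitute this in \eqref{eq:reduction}. When $D_*$ is large, $\epsilon m$ absorbs the multiples of $m$ on the right, so $e^{-j}H_j\le d_j^{1/4}\Xi+K\alpha_j$. This also holds when $m=0$, since the term $T=\emptyset$ shows that $\Xi\ge0$. Each level lies in at most $L+2$ of the intervals $I_j$, so summing over $j$ and using Lemma \ref{lem:typical} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:spectral}
There is a random set $B\subseteq V$, containing all atypical vertices, such that $\ex|B|\le Kn/(dD)$ and $Q(g)\ge-(\beta+\gamma/2)\|g\|_\omega^2$ for every $g$ that vanishes on $B$.
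\end{lemma}

\begin{proof}
Suppose that $g$ is supported on typical vertices and violates the inequality. Cut the plane into squares of side $L$ by a uniformly shifted grid. Split $g$ into pieces $g^{(i)}$, according to the square that contains $(\ell_v,\log|g_v|)$. Two vertices $u,v$ of the support are separated with probability at most $L^{-1}\big(|\ell_u-\ell_v|+\big|\log|g_u/g_v|\big|\big)$. For $x,y>0$, both $xy$ and $xy|\log(x/y)|$ are at most $x^2+y^2$. Also $(1+t)e^{-bt}\le Ke^{-t/4}$ for $t\ge0$. So the average of $|Q(g)-\sum_iQ(g^{(i)})|$ over the shift is at most
\[
\frac KL\sum_v\omega_vg_v^2\,\Sigma_v(1/4)\le\frac{10K}L\|g\|_\omega^2,
\]
where $K$ is absolute. Fix $L$ with $10K/L\le\gamma/4$. Then, for some shift, some piece satisfies $Q(g^{(i)})<-(\beta+\gamma/4)\|g^{(i)}\|_\omega^2$. Rescaling it gives a vector $g'$, supported on some $U_j$, whose non-zero entries have absolute value in $[e^{-L},1]$. With $\epsilon=\gamma e^{-L}/8$, we get
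\[
H(g')\ge\sum_v\omega_v|g'_v|\Big(\frac\gamma4e^{-L}-\epsilon\Big)\ge\epsilon e^{-L}e^j\,|\operatorname{supp}(g')| .
\]

Start with $B$ equal to the set of atypical vertices. While some $g$ vanishing on $B$ violates the inequality, find $g'$ and $j$ as above, and add the support of $g'$ to $B$. The vectors found with a given $j$ have disjoint supports. If we add them with independent uniform signs, the mean of $H$ at the sum is the sum of their values of $H$. So their supports have total size at most $\epsilon^{-1}e^Le^{-j}H_j$. Lemmas \ref{lem:typical} and \ref{lem:window} now give the bound on $\ex|B|$. To make the choice measurable, take the first set of least size that has the two required properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stability}]
Take $B$ from Lemma \ref{lem:spectral}, and write $\Phi=\Phi_s$. Put $\delta_v=\delta e^{-a(s-\ell_v)}\le\delta$, and consider the box
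\[
\mathcal B=\big\{\tau\in[0,\infty)^V:\ |\tau_v-\xi_v|\le\delta_v\text{ for all }v,\ \ \tau_v=\xi_v\text{ for }v\in B\big\}.
\]
Let $\operatorname{proj}$ be the coordinatewise projection onto $\mathcal B$, and let $\eta=\gamma/22^2$. We will define $\tau(Y)$ as the fixed point of
\begin{equation}\label{eq:iteration}
\tau\longmapsto\operatorname{proj}\big(\tau-\eta(\Phi(\tau)-Y)\big).
\end{equation}
We first show that this map is a contraction of $(\mathcal B,\|\cdot\|_*)$.

\emph{The derivative.} View $(\Phi_v)_{v\notin B}$ as a function of the free coordinates $(\tau_v)_{v\notin B}$. It is continuous, and smooth off finitely many hyperplanes. Write $\bar\tau=\tau\wedge s$, so that $|\bar\tau_v-\ell_v|\le\delta$ on $\mathcal B$. The substitution $x_v=e^{b\ell_v}g_v$ turns $\|x\|_*$ into $e^{as}\|g\|_{L^q(\omega)}$. In the coordinates $g$, the derivative is the matrix $J$, indexed by $V\setminus B$, with
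\[
J_{vu}=P_{vu}e^{\bar\tau_u}e^{-b(\ell_v-\ell_u)}\1\{\bar\tau_u<\bar\tau_v\}\qquad(u\ne v).
\]
Its diagonal entries are $J_{vv}=e^{\tau_v}\sum_{u\in V}P_{vu}\1\{\tau_u>\tau_v\}$ if $\tau_v<s$, and $J_{vv}=1$ if $\tau_v>s$. In the first case $e^{-\delta}N_v^+\le J_{vv}\le e^\delta N_v^-$. As $v$ is typical, $|J_{vv}-1|\le7\delta$ in both cases.

For $u\ne v$, the entry $J_{vu}$ vanishes unless $\ell_u<\ell_v+2\delta$. Hence
\[
0\le J_{vu}\le2P_{vu}\omega_ue^{-|\ell_u-\ell_v|/4}.
\]
By typicality and the symmetry of $P$, the norm of $J$ is at most $22$ on $L^\infty(\omega)$ and on $L^1(\omega)$, and so also on $L^2(\omega)$.

We compare $J$ with $I+M$, where $M_{vu}=P_{vu}\omega_ue^{-b(\ell_v-\ell_u)}\1\{\ell_u<\ell_v\}$. Where the indicators in $J_{vu}$ and $M_{vu}$ agree, we have $|J_{vu}-M_{vu}|\le(e^\delta-1)M_{vu}$. They can disagree only if $|\xi_u-\ell_v|\le2\delta$. The total contribution of such $u$ to row $v$ is at most $2(N_v^--N_v^+)\le20\delta$. So $J-I-M$ has norm at most $40\delta$ on $L^\infty(\omega)$. Its norm on $L^1(\omega)$ is at most $33$, so its norm on $L^2(\omega)$ is at most $40\sqrt\delta$. We now fix $\delta=(\gamma/80)^2$. Since $\langle g,Mg\rangle_\omega=Q(g)$, Lemma \ref{lem:spectral} gives
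\[
\langle g,Jg\rangle_\omega\ge(1-\beta-\gamma/2-\gamma/2)\|g\|_\omega^2=\gamma\|g\|_\omega^2 .
\]

It follows that $I-\eta J$ has norm at most $(1-(\gamma/22)^2)^{1/2}$ on $L^2(\omega)$. Its norm on $L^\infty(\omega)$ is at most $2$. By the Riesz--Thorin theorem and admissibility, its norm on $L^q(\omega)$ is at most
\[
\zeta:=\big(2^{q-2}(1-(\gamma/22)^2)\big)^{1/q}<1 .
\]
The box is convex, and $\operatorname{proj}$ does not increase distances in $\|\cdot\|_*$. So \eqref{eq:iteration} is a $\zeta$-contraction. Its fixed point $\tau(Y)$ satisfies (i), and satisfies (ii) with constant $\eta/(1-\zeta)$.

\emph{The error.} Write $\tau=\tau(Y)$, and let $B'=B\cup\{v:|\tau_v-\xi_v|=\delta_v\}$. We claim that $\Phi(\tau)_v=Y_v$ for $v\notin B'$. If $\tau_v>0$, this holds because $\tau_v$ is interior to its interval. If $\tau_v=0$, then $\Phi(\tau)_v=0$, and the fixed point equation forces $Y_v=0$. Since $\tau(\Phi(\xi))=\xi$, part (ii) gives
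\begin{equation}\label{eq:clipped}
|B'|\le|B|+\delta^{-q}\|\tau-\xi\|_*^q\le|B|+K\|\Phi(\xi)-Y\|_*^q .
\end{equation}

Next, every vertex $v$ satisfies $|\Phi(\tau)_v-\Phi(\xi)_v|\le1+2\Sigma_v(a)$. Indeed, $|e^{\bar\tau_u\wedge\bar\tau_v}-e^{\ell_u\wedge\ell_v}|$ is at most $2\omega_u\delta_u$ when $\ell_u<\ell_v-2\delta$, and at most $\omega_v$ otherwise. In both cases it is at most $2\omega_ue^{-a|\ell_u-\ell_v|}$. Using $|x|\le1+|x|^q$, we obtain
\begin{align*}
\|\Phi(\tau)-Y\|_1&\le\sum_{v\in B'}\big(2+2\Sigma_v(a)+|\Phi(\xi)_v-Y_v|^q\big)\\
&\le(2+8/a)|B'|+2\sum_v(\Sigma_v(a)-4/a)_++\|\Phi(\xi)-Y\|_*^q .
\end{align*}
By \eqref{eq:clipped}, this proves (iii) with $Z=(2+8/a)|B|+2\sum_v(\Sigma_v(a)-4/a)_+$. The bound on $\ex[Z]$ follows from Lemmas \ref{lem:typical} and \ref{lem:spectral}.
\end{proof}

\section{Questions and future research}\label{sec:questions}

Theorem \ref{thm:sharp} finds the extremal behaviour for $\theta\ge1/2$ only up to a factor $d^{o(1)}$, and Theorem \ref{thm:main} (ii) says nothing about fluctuations. This leaves three concrete questions.
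\begin{enumerate}
\item Is $\ex[C(G)]=O((n/d)\log d)$ for all $d$-regular graphs with $\lambda_{\min}\ge-d/2$?
\item By Lemma \ref{lem:clocks} and Griffiths' normal approximation for $N_\infty(t)$ \cite{Griffiths}, $(C_p-2/p)/\sqrt{2/(3p)}$ is asymptotically standard normal as $p\to0$. For regular graphs as in Theorem \ref{thm:main} (ii), is $C(G_n)$ asymptotically normal with variance $2n/(3d)$?
\item The threshold $1/2$ is optimal as a condition on the least eigenvalue, but particular graphs beyond it may still have $(2+o(1))n/d$ trees. Can these be recognized from the whole spectrum? The hypercube is a natural first case.
\end{enumerate}

\end{document}
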